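# Gaussian eigenvalue density and fully polarized ground states for spin one bosons with random two-body interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two theorems are proved for BEGOE(1+2)-$S1$, the embedded Gaussian orthogonal ensemble for $m$ spin one bosons in $\Omega$ orbitals. First, in every fixed-$(m,S)$ space the eigenvalue density of a single member becomes Gaussian when $m$ and $\Omega$ grow at any relative rate. Its variance is given by an explicit asymptotic formula. Second, if the three interaction strengths are equal, or the $s=2$ strength is the largest, then for $m\ge C\Omega$ the ground state has exactly the maximal spin $S=m$ with probability at least $1-e^{-c\Omega}$. All other spins are separated from it by a gap. This polarization survives the mean field, both pairing interactions, and an $\hat S^2$ term of strength up to order $\sqrt\Omega$.

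## I. Introduction

Embedded ensembles describe finite quantum systems whose particles interact through random few-body forces. Their Gaussian eigenvalue density goes back to the moment method of Mon and French [1]. Bosons need extra care: Asaga et al. [2] showed that for $m\to\infty$ with a fixed number of levels the ensemble is not ergodic, so that a single spectrum can differ from the average. For spinless particles, the average density at fixed filling has recently been derived in the double-scaled limit [3]. With internal degrees of freedom, low-order moments and numerical results are available [4–6]; see [7] for a recent account.

Deota, Chavda, Kota, Potbhare and Vyas [8] introduced the spin one ensemble BEGOE(1+2)-$S1$. For $(m,\Omega)=(8,4)$ they found numerically that the fixed-spin densities are close to Gaussian and that the variance rises near maximal spin. They also gave a scheme for propagating variances from numerically computed inputs. For $(m,\Omega)=(6,4)$ they found that the probability of a maximal-spin ground state stays below one even for strong interactions, in contrast with the two-species ensemble [4].

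Ground state spins under random interactions have been studied since [9], for bosons mainly by numerical and mean-field methods [10,11]. The classical theorems on bosonic ferromagnetism [12,13] rest on positivity of the ground state wave function. That argument is unavailable when the matrix elements have random signs.

The purpose of this paper is to prove the Gaussian form for each spin and to determine the ground state spin of large dense systems. To our knowledge neither result has been proved before. The second shows that the incomplete polarization seen in [8] disappears in such systems.

Section II defines the ensemble. Section III uses the embedding algebra to find the populations of the three spin components. Section IV proves the Gaussian law and the variance formula (Theorem 1). Section V proves the result on ground states (Theorem 2) and shows that its hypotheses cannot simply be dropped. Section VI concludes.

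## II. Definition of the ensemble

The single-particle space is $\mathfrak h=\mathbb C^\Omega\otimes\mathbb C^3$, of dimension $N=3\Omega$, with spin basis $e_+,e_0,e_-$. Let $P_s$ project two spins onto total spin $s=0,1,2$. Let $\mathcal O_0=\mathcal O_2$ be the symmetric subspace of $\mathbb R^\Omega\otimes\mathbb R^\Omega$, and $\mathcal O_1$ the antisymmetric one.

Take independent GOE matrices $V^s$ on $\mathcal O_s$, with variance 1 off the diagonal and 2 on it. Two-boson operators $X$ are taken to vanish on antisymmetric vectors, and $\hat X=\sum_{\alpha<\beta}X_{\alpha\beta}$ denotes the sum over pairs of particles. The Hamiltonian is

$$
H=\hat h+\hat V,\qquad \hat h=\sum_i\epsilon_i\hat n_i,\qquad V=\sum_s\lambda_s\,V^s\otimes P_s . \tag{1}
$$

The strengths $\lambda_0,\lambda_1\ge0$ and $\lambda_2>0$ are fixed. We shift the energy so that $\sum_i\epsilon_i=0$, and assume $\max_i|\epsilon_i|=O(\Omega)$, as holds for levels of unit mean spacing. The letters $c,C$ denote positive constants independent of $m,\Omega,S$.

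Let $\mathcal H_{m,S}$ be the space of $m$-boson states with spin $S$ and $S_z=S$. We write $\tau(X)$ for the normalized trace of $X$ over this space, and put

$$
\|X\|_2^2=\tau(X^\dagger X),\qquad R=m(m+\Omega).
$$

## III. $U(\Omega)\otimes[U(3)\supset SO(3)]$ embedding and spin populations

The trace $\tau$ is $U(\Omega)$ invariant. The orbital state of two given bosons is therefore a mixture of the uniform symmetric and uniform antisymmetric states. They share an orbital with probability at most $2/(\Omega+1)$, which gives

$$
\sum_i\tau(\hat n_i^2)\le 2R/\Omega. \tag{2}
$$

The $U(3)$ generators are $\mathcal E_{ab}=\sum_i b^\dagger_{ia}b_{ib}$. Put $\psi(x)=(x+\Omega)\ln(x+\Omega)-x\ln x$. Let $n=(n_+,n_0,n_-)\ge0$ maximize $\sum_a\psi(n_a)$ subject to the two linear constraints below. For $S=m$ this gives $n=(m,0,0)$. Otherwise $n$ is the positive solution of

$$
n_++n_0+n_-=m,\quad n_+-n_-=S,\quad
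\Big(1+\frac\Omega{n_+}\Big)\Big(1+\frac\Omega{n_-}\Big)=\Big(1+\frac\Omega{n_0}\Big)^2. \tag{3}
$$

In particular $n_+\ge n_0\ge n_-$.

**Lemma 1.** Along any sequence with $m,\Omega\to\infty$ and $0\le S\le m$, we have $\|\mathcal E_{ab}-n_a\delta_{ab}\|_2=o(m)$.

*Proof.* Under $\tau$, an irrep $f=\{f_1f_2f_3\}$ of $U(\Omega)\otimes U(3)$ has probability proportional to its $U(\Omega)$ dimension times the multiplicity $d_f(S)$ of spin $S$. Only irreps with $f_1-f_3\ge S$ occur. We first show that $f=n+o(m)$ in probability.

Pass to a subsequence on which $S/m$ converges. If the limit is 1, then $f$ and $n$ both equal $(m,0,0)+o(m)$. Assume therefore that it is less than 1, and put $L=m\Omega/(m+\Omega)\to\infty$.

On $(0,m]$ we have $L/(mx)\le-\psi''(x)\le L/x^2$. The last equation of (3) says that $\psi'(n_-)-\psi'(n_0)=\psi'(n_0)-\psi'(n_+)$, so $\ln(n_0/n_-)\le m/n_0$. Since $n_0\ge(m-S)/3$, all $n_a$ are at least $cm$.

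By Weyl's formula, the $U(\Omega)$ dimension is proportional to $\Delta(f)e^{G(f)}$, where

$$
\Delta(f)=\prod_{a<b}(f_a-f_b+b-a),\quad G(f)=\sum_{a=1}^3g(f_a+3-a),\quad g(x)=\sum_{j=1}^{\Omega-3}\ln(x+j).
$$

Here $-g''\ge cL/m^2$ on $[0,m+2]$, and $g''=(1+o(1))\psi''$ uniformly on $[cm,m+2]$. Also $\sum_a\psi'(n_a)(f_a-n_a)\le0$ whenever $f_1-f_3\ge S$. Taylor expansion about $n$ gives, for all irreps that occur and for small fixed $\varepsilon$,

$$
G(f)\le G(n)+o(L)-cL|f-n|^2/m^2,\qquad
G(f)\ge G(n)-C\varepsilon L\quad\text{if }|f-n|\le\varepsilon m .
$$

Put $\ell_1=f_1-f_2$ and $\ell_2=f_2-f_3$. Elliott's rule [14] assigns to $f$ the labels $K=\min\ell,\min\ell-2,\dots\ge0$. Each $K>0$ carries the spins $K,\dots,K+\max\ell$, and $K=0$ carries $\max\ell,\max\ell-2,\dots$. Hence $d_f(S)\le S+1$.

Now consider the $f$ whose entries lie within $\varepsilon m/8$ of $n+\frac{\varepsilon m}2(1,0,-1)$, with $\ell_1,\ell_2$ both even if $S=0$ and both odd otherwise. There are at least $c_\varepsilon m^2$ of them. They satisfy $\ell_1,\ell_2\ge\varepsilon m/4$ and $\ell_1+\ell_2\ge S+\varepsilon m/2$. Thus $\Delta(f)\ge c_\varepsilon m^3$ and, by Elliott's rule, $d_f(S)\ge c_\varepsilon(S+1)$.

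In all there are $O(m^2)$ irreps, each with $\Delta(f)=O(m^3)$. The polynomial factors therefore cancel, and

$$
\Pr(|f-n|\ge\eta m)\le C_\varepsilon\exp[-c\eta^2L+C\varepsilon L+o(L)].
$$

This tends to zero if $\varepsilon$ is small compared with $\eta^2$.

Within an irrep, $f_3\le\mathcal E_{aa}\le f_1$, and on $\mathcal H_{m,S}$ we have $\mathcal E_{++}-\mathcal E_{--}=S$. For $f=n+o(m)$ this forces $\mathcal E_{aa}=n_a+o(m)$. The Casimir identity

$$
\sum_{ab}\mathcal E_{ab}^\dagger\mathcal E_{ab}=\sum_af_a^2+2(f_1-f_3)
$$

then makes the off-diagonal generators $o(m)$ on these states. The other irreps are negligible because $\|\mathcal E_{ab}\|\le m$. ∎

## IV. Spectral properties: variances and eigenvalue density

For a triple $x=(x_+,x_0,x_-)$ define $w_{s\mu}(x)=\sum_{a+b=\mu}\langle1a\,1b|s\mu\rangle^2x_ax_b$. Explicitly,

$$
w_{2,\pm2}=x_\pm^2,\quad w_{2,\pm1}=w_{1,\pm1}=x_\pm x_0,\quad w_{10}=x_+x_-,
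$$

$$
w_{20}=\tfrac13(x_+x_-+2x_0^2),\quad w_{00}=\tfrac13(2x_+x_-+x_0^2).
$$

With $n$ from (3), and $n+\Omega$ understood componentwise, put

$$
\sigma^2(m,S)=\frac14\sum_s\lambda_s^2\sum_\mu w_{s\mu}(n)\,w_{s\mu}(n+\Omega). \tag{4}
$$

**Theorem 1.** Along any sequence with $m,\Omega\to\infty$ and $0\le S\le m$, the eigenvalue distribution of $H/\sigma(m,S)$ on $\mathcal H_{m,S}$ converges weakly, in probability, to the standard Gaussian. The centroid of $H$ is $o(\sigma)$ and its spectral variance is $(1+o(1))\sigma^2$, also in probability.

For $S=o(m)$, formula (4) gives

$$
\sigma^2\sim(\lambda_0^2+3\lambda_1^2+5\lambda_2^2)\,m^2(m+3\Omega)^2/324 .
$$

For $S=m$ it gives $\lambda_2^2m^2(m+\Omega)^2/4$. At equal strengths the ratio of the latter to the former is $9(m+\Omega)^2/(m+3\Omega)^2$, which rises from 1 in dilute systems to 9 in dense ones. In all cases $\sigma$ is of order $R$, since $n_+\ge m/3$.

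### A. Three estimates

For $\alpha=(s,i,j,k,l)$ put

$$
T_\alpha=T^s_{ijkl}=\tfrac12\sum_{abcd}(P_s)_{ab,cd}\,b^\dagger_{ia}b^\dagger_{jb}b_{ld}b_{kc},\qquad A_\alpha=\lambda_s(T_\alpha+T_\alpha^\dagger)/\sqrt2 .
$$

These operators preserve $\mathcal H_{m,S}$, and $\hat V$ has the law of $\sum_\alpha g_\alpha A_\alpha$ with independent standard Gaussians $g_\alpha$.

**Lemma 2.** For every unitary $U$ on $\mathcal H_{m,S}$,

$$
\Big\|\sum_\alpha A_\alpha^2-\sigma^2\Big\|_2=o(R^2),\quad
\sum_{\alpha\beta}\|[A_\alpha,A_\beta]\|_2^2\le\frac{CR^4}m,\quad
\sum_\alpha|\tau(A_\alpha U)|^2\le\frac{CR^2}\Omega . \tag{5}
$$

*Proof. First estimate.* Relabelling indices gives

$$
\sum_\alpha A_\alpha^2=\sum_s\lambda_s^2\sum_{ijkl}\big[T^s_{ijkl}T^s_{klij}+(T^s_{ijkl})^2\big].
$$

For the first term use $\sum_kb_{kc}b^\dagger_{kc'}=\Omega\delta_{cc'}+\mathcal E_{c'c}$. Each commutator needed for reordering removes a factor $m$ or $m+\Omega$. Up to $O(R^2/m)$ in operator norm, this term is

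$$
\frac14\sum_s\lambda_s^2\sum(P_s)_{ab,cd}(P_s)_{c'd',a'b'}\,\mathcal E_{aa'}\mathcal E_{bb'}(\Omega\delta_{cc'}+\mathcal E_{c'c})(\Omega\delta_{dd'}+\mathcal E_{d'd}).
$$

Replace the generators by $n_a\delta_{ab}$ one at a time, starting from the right. By Lemma 1 the error is $o(R^2)$, and the result is (4).

For the second term introduce the pair operators $D_{cd}=\sum_kb_{kc}b_{kd}$. Cauchy–Schwarz gives $\|D_{cd}\|\le\sqrt R$ on states with at most $m$ bosons. Invariance under orbital phases removes the cross terms in $\tau(D_{cd}^\dagger D_{cd})$, so (2) gives $\|D_{cd}\|_2^2\le2R/\Omega$.

Normal ordering produces a bounded number of terms of the types $D^\dagger D^\dagger DD$, $D^\dagger\mathcal ED$, and products of at most two $\mathcal E$'s. Their $\|\cdot\|_2$ norms are $O(R^2/\sqrt\Omega)$, $O(mR)$ and $O(m^2)$ respectively. All are $o(R^2)$.

*Second estimate.* Each commutator is a bounded sum of terms containing one Kronecker delta, three creation operators and three annihilation operators. These operators carry the six orbital indices not involved in the delta.

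Sum the square of such a term over the indices, from the inside outwards. Each $\sum b^\dagger b$ contributes at most $Cm$, each $\sum bb^\dagger$ at most $C(m+\Omega)$, and the delta contributes $\Omega$. The total is at most $C\Omega R^3\le CR^4/m$.

*Third estimate.* By Bessel's inequality it suffices to bound the largest eigenvalue of the Gram matrix $\tau(T_\alpha^\dagger T_\beta)$. This matrix has trace $O(R^2)$. It is block diagonal, with blocks labelled by the change that $T_\alpha$ produces in the orbital occupations.

A nonzero change has at least $\Omega$ images under permutations of the orbitals, and their blocks have equal traces. Each therefore has trace $O(R^2/\Omega)$. In the remaining block $\{k,l\}=\{i,j\}$ and $T_\alpha^\dagger T_\alpha\le C\hat n_i^2\hat n_j^2$. By (2) its trace is at most $Cm^2R/\Omega\le CR^2/\Omega$. ∎

### B. Proof of Theorem 1

We use Gaussian integration by parts to control the crossing terms of the moment method, in the spirit of [1,15]. Put $a_\alpha=A_\alpha/\sigma$, $X=\sum g_\alpha a_\alpha$ and $F(t)=\mathbb E\,\tau(e^{itX})$. Then

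$$
F'(t)=-t\sum_\alpha\int_0^1\mathbb E\,\tau\big(a_\alpha e^{iutX}a_\alpha e^{i(1-u)tX}\big)\,du .
$$

Since $\|[e^{iutX},a_\alpha]\|_2\le|t|\,\|[X,a_\alpha]\|_2$, bringing the two factors $a_\alpha$ together changes the right side by at most

$$
t^2\Big(\sum_\alpha\|a_\alpha\|_2^2\Big)^{1/2}\Big(\sum_{\alpha\beta}\|[a_\alpha,a_\beta]\|_2^2\Big)^{1/2}=O(t^2/\sqrt m).
$$

The first estimate in (5) now gives $F'=-tF+o(1)$, uniformly for bounded $t$. Hence $F(t)\to e^{-t^2/2}$.

The Gaussian Poincaré inequality and the third estimate give

$$
\operatorname{Var}\tau(e^{itX})\le t^2\,\mathbb E\sum_\alpha|\tau(a_\alpha e^{itX})|^2\le Ct^2/\Omega .
$$

This proves convergence in probability for $\hat V/\sigma$.

The third estimate with $U=1$ gives $\tau(X)\to0$. Weak convergence bounds $\tau(X^2)$ below by $1-o(1)$ in probability, while its mean tends to 1. Hence $\tau(X^2)\to1$ in probability.

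Finally, permutation symmetry, $\sum\epsilon_i=0$ and (2) give

$$
\|\hat h\|_2^2\le\max_i\epsilon_i^2\sum_i\tau(\hat n_i^2)=O(\Omega R)=o(\sigma^2).
$$

Adding $\hat h$ therefore changes none of these limits. ∎

## V. Ground state structure

For an operator $X$ on $\mathfrak h\otimes\mathfrak h$ let

$$
\|X\|_*=\sup|\langle z_1\otimes z_2|X|z_3\otimes z_4\rangle|,
$$

where the supremum is over unit vectors.

**Theorem 2.** There are absolute constants $c,C>0$ with the following property. Suppose that $\lambda_0,\lambda_1\le1.05\,\lambda_2$ and $\Omega\ge C$. Then, with probability at least $1-e^{-c\Omega}$, for every $m\ge C\Omega$ and every Hermitian spin-scalar two-boson operator $U$ with $\|U\|_*\le c\lambda_2\sqrt\Omega$, the lowest energies $E(m,S)$ of $\hat V+\hat U$ satisfy

$$
E(m,S)-E(m,m)\ge c\lambda_2\sqrt\Omega\,[m(m+1)-S(S+1)]\qquad(0\le S\le m). \tag{6}
$$

In particular, every ground state has $S=m$.

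This covers the extended Hamiltonian of [8],

$$
H_{\rm ext}=\hat h+\hat V+\lambda_{p1}H_{\mathcal P}+\lambda_{p2}H_P+\lambda_S\hat S^2 .
$$

The mean field corresponds to $U=(h_1+h_2)/(m-1)$, whose $\|\cdot\|_*$ norm is $O(\Omega/m)$. Up to constant factors, the two pairing terms are $|\pi\rangle\langle\pi|\otimes(P_0+P_2)$ and $|\pi\rangle\langle\pi|\otimes P_0$, with $\pi=\sum_i|ii\rangle$. Their $\|\cdot\|_*$ norms are $O(1)$. For the last term put

$$
Q=1-\mathbf s_1\cdot\mathbf s_2,\qquad \hat Q=\tfrac12[m(m+1)-\hat S^2].
$$

Thus (6) holds for $H_{\rm ext}$ at large $\Omega$ whenever $|\lambda_{p1}|,|\lambda_{p2}|,|\lambda_S|\le c'\lambda_2\sqrt\Omega$. This includes any fixed values of these parameters.

The proof has three parts. We bound the random energy of certain two-boson states, use this to show that the best condensate is polarized, and then pass to the exact ground state. We set $\lambda_2=1$ and $\lambda=\max_s\lambda_s$. "With high probability" means with probability at least $1-e^{-c\Omega}$ for large $\Omega$.

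### A. A bound on random pair energies

Let $y\in\mathfrak h$ have spin density matrix $\Gamma=\operatorname{Tr}_{\rm orb}|y\rangle\langle y|$. Let $W$ be a Hermitian operator on two spins that commutes with their exchange and has $\|W\|\le1$. Define

$$
\Phi=W(y\otimes y),\quad M=W(\Gamma\otimes\Gamma)W,\quad M'=\tfrac12W(\Gamma\otimes1+1\otimes\Gamma)W,
$$

$$
J=\sum_s\operatorname{Tr}(P_sMP_sM').
$$

**Lemma 3.** Fix $\eta>0$. With high probability, $\|V\|_*\le C\lambda\sqrt\Omega$ and, for all such $W$ and all $|y|^2\le2$,

$$
|\langle\Phi|V|\Phi\rangle|\le\lambda\sqrt{2\Omega}\,\big(2|y|\sqrt J+\eta\big). \tag{7}
$$

The proof uses the Sudakov–Fernique comparison in the manner of Chevet's inequality [16], followed by a result of Bandeira, Boedihardjo and van Handel [17, Theorem 2.1].

Their result implies the following. Let $B_0+\sum g_iB_i$ be a self-adjoint Gaussian $d\times d$ matrix, and let $v^2$ be the norm of the covariance matrix of its entries. Then its expected largest eigenvalue exceeds the top of the spectrum of $B_0\otimes1+\sum B_i\otimes\xi_i$, with $\xi_i$ free semicircular, by at most

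$$
C\Big[v^{1/2}\Big\|\sum B_i^2\Big\|^{1/4}(\ln d)^{3/4}+v\Big].
$$

Realize $\sum B_i\otimes\xi_i$ as $\mathcal L+\mathcal L^\dagger$ using free creation operators, so that $\mathcal L^\dagger\mathcal L=\sum B_i^2\otimes 1$. Since $\mathcal L+\mathcal L^\dagger\le a\mathcal L^\dagger\mathcal L+1/a$ for every $a>0$, the free operator with $B_0=-a\sum B_i^2$ is at most $1/a$.

*Proof of Lemma 3.* Matrix elements of $V$ between unit product vectors are Gaussian with variance $O(\lambda^2)$. A union bound over nets of size $e^{O(\Omega)}$, together with multilinearity, gives the bound on $\|V\|_*$.

Separating real and imaginary parts, write $y=\sum_{j=1}^6x_j\otimes c_j$ with real orthonormal $x_j\in\mathbb R^\Omega$ and $c_j\in\mathbb C^3$. The parameters $(W,c)$ lie in a compact set independent of $\Omega$, and they determine $|y|$ and $J$. The energy is Lipschitz in them with constant $C\|V\|_*$.

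By a finite net and Gaussian concentration, it suffices to bound the expected supremum over the frames $x$ for fixed $(W,c)$. Since $-V$ has the same law as $V$, an upper bound is enough.

*First step.* Let $F_s$ be the real matrix whose columns, in $\mathcal O_s$, are the real and imaginary parts of the spin components of $P_s\Phi$. Then

$$
\langle\Phi|V|\Phi\rangle=\sum_s\lambda_s\operatorname{Tr}(F_s^TV^sF_s),
$$

and $C_s=F_s^TF_s$ does not depend on $x$. For two frames, the variance of the difference of the energies is

$$
4\sum_s\lambda_s^2\big(\|C_s\|_{\rm HS}^2-\|F_s^TF_s'\|_{\rm HS}^2\big)\le8\sum_s\lambda_s^2\operatorname{Tr}\,C_s(C_s-F_s^TF_s').
$$

The right side is the corresponding variance for

$$
Y=2\sum_s\lambda_s\operatorname{Tr}\big[(g_sC_s^{1/2})^TF_s\big],
$$

where the $g_s$ are independent standard Gaussian matrices. By Sudakov–Fernique it suffices to bound $\mathbb E\sup Y$.

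*Second step.* Reassemble the columns of $g_sC_s^{1/2}$ into a complex two-boson vector $G_s$. It satisfies $\mathbb E|G_s\rangle\langle G_s|=1_{\mathcal O_s}\otimes P_sMP_s$. Regard $\mathcal G=W\sum_s\lambda_sG_s$ as a complex symmetric $N\times N$ matrix. Then $Y=2\operatorname{Re}(y^\dagger\mathcal G\bar y)$.

The projector on $\mathcal O_s$ has partial trace $(\Omega\pm1)/2$, and each term of $J$ is nonnegative. Hence

$$
\langle y|\,\mathbb E\,\mathcal G\mathcal G^\dagger|y\rangle\le\tfrac12\lambda^2(\Omega+1)J .
$$

The map $y\mapsto\mathcal G\bar y$ is a real symmetric Gaussian matrix on $\mathbb R^{2N}$, with square $\mathcal G\mathcal G^\dagger$ and $v=O(\lambda)$. The result quoted above gives, for every $a>0$,

$$
\mathbb E\sup Y\le a\lambda^2(\Omega+1)J+2|y|^2/a+o(\lambda\sqrt\Omega),
$$

with an error term independent of $a$. Minimizing over $a$ proves (7). ∎

### B. The lowest condensate is fully polarized

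For a spin-scalar two-boson operator $X$ and a unit vector $z\in\mathfrak h$, put

$$
e(z)=\langle z\otimes z|X|z\otimes z\rangle,\qquad e_F=\min_{|\phi|=1}e(\phi\otimes e_+),
$$

$$
Q(z)=\langle z\otimes z|Q|z\otimes z\rangle=1-|\langle z|\mathbf s|z\rangle|^2 .
$$

**Proposition 4.** Under the hypotheses of Theorem 2 there is an absolute constant $\delta>0$ such that, with high probability, $X=V+U$ satisfies

$$
e(z)-e_F\ge\delta\sqrt\Omega\,Q(z)\qquad\text{for all unit }z. \tag{8}
$$

*Proof. Energy of polarized states.* For real $\phi$, the field $\langle\phi\otimes\phi|V^2|\phi\otimes\phi\rangle$ has covariance $2(\phi\cdot\phi')^4$. It is the spherical pure 4-spin model. By [18] and [19, Proposition 3], its minimum is $-(\kappa+o(1))\sqrt{2\Omega}$, where

$$
\kappa=\frac{4+x}{2\sqrt{1+x}},\qquad \frac{1+x}{x^2}\ln(1+x)-\frac1x=\frac14,
$$

and $x$ is the unique positive solution. Since $\ln5>8/5$, we have $x>4$ and $\kappa>4/\sqrt5$. By Gaussian concentration, with high probability

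$$
e_F\le-\tfrac4{\sqrt5}\sqrt{2\Omega}+\|U\|_* . \tag{9}
$$

The numerical margin used below is

$$
1.05\,\gamma<1.778<1.788<4/\sqrt5,\qquad \gamma=2\sqrt{58}/9. \tag{10}
$$

Rotate $z$ so that the weight $1-t$ of its $e_+$ component is as large as possible. Stationarity under rotations makes the $(+,0)$ element of its spin density matrix vanish.

Let $|0\rangle$ denote the spin singlet. Since $M$ and $M'$ commute with exchange,

$$
J=\operatorname{Tr}MM'-2\operatorname{Re}\langle0|MP_2M'|0\rangle . \tag{11}
$$

*Case $t\le1/2$.* For $t=0$ there is nothing to prove. Otherwise write $z=\sqrt{1-t}\,z_0+\sqrt t\,z_1$, where $z_0=\phi\otimes e_+$ and $z_1$ are unit vectors and $z_1$ has no $e_+$ component.

Put $\theta=t/(1-t)\le1$ and $y=z_0+z_1$. Let $W=\sqrt\theta$ when neither spin is $+$, and $W=1$ otherwise. Then

$$
\Phi=z_0\otimes z_0+z_0\otimes z_1+z_1\otimes z_0+\sqrt\theta\,z_1\otimes z_1 .
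$$

Conservation of $S_z$ decouples $z_0\otimes z_0$ from the other terms, and therefore

$$
e(z)-e_F=(1-t)(1-2t)\,[e(z_0)-e_F]+t(1-t)\big[\langle\Phi|X|\Phi\rangle-(3+\theta)e_F\big]. \tag{12}
$$

The first term is nonnegative. To bound the second we compute $J$. The spin density matrix of $y$ is

$$
\Gamma=\begin{pmatrix}1&0&\omega\\0&p&\nu\\\bar\omega&\bar\nu&q\end{pmatrix},\qquad p+q=1 .
$$

Positivity gives $u:=|\omega|^2\le q$ and $|\nu|^2\le p(q-u)\le1/4$. Consequently

$$
\operatorname{Tr}MM'=2+2(1+\theta)u+(1+\theta^2)(p^2+q^2+2|\nu|^2)\le2+2(1+\theta)u+(1+\theta^2)(1-2pu).
$$

With $\sqrt3\,|0\rangle=|{+-}\rangle+|{-+}\rangle-|00\rangle$, the symmetric vectors $\sqrt3M|0\rangle$ and $\sqrt3M'|0\rangle$ have the following components.

| component | $\sqrt3M\vert0\rangle$ | $\sqrt3M'\vert0\rangle$ |
|---|---|---|
| $++$ | $2\omega$ | $\omega$ |
| $+0$ | $\nu$ | $\nu/2$ |
| $+-$ | $q+u$ | $(1+q)/2$ |
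| $00$ | $-\theta p^2$ | $-\theta p$ |
| $0-$ | $\sqrt\theta\,\nu\bar\omega-\theta p\bar\nu$ | $-\theta\bar\nu/2$ |
| $--$ | $2\sqrt\theta\,q\bar\omega-\theta\bar\nu^2$ | $\sqrt\theta\,\bar\omega$ |

The spin 2 state with $S_z=0$ is $(|{+-}\rangle+|{-+}\rangle+2|00\rangle)/\sqrt6$. Hence $Z=3\operatorname{Re}\langle0|MP_2M'|0\rangle$ equals

$$
Z=2u+(1+\theta^2p)|\nu|^2+2\theta uq-2\theta^{3/2}\operatorname{Re}(\nu^2\bar\omega)+\tfrac13(q+u-\theta p^2)(1+q-2\theta p).
$$

The fourth term is at least $-\theta/2$. Also $(q+u)(1+q)\ge2u$ and $2pq+p^2(1+q)=2p-p^3\le2$, so

$$
(q+u-\theta p^2)(1+q-2\theta p)\ge2u-2\theta pu-2\theta .
$$

It follows that $Z\ge\frac83u+2\theta u-\frac83\theta pu-\frac76\theta$. Inserting this in (11),

$$
\begin{aligned}
J&\le3+\theta^2+\tfrac79\theta+\big(\tfrac29+\tfrac23\theta\big)u-\big(2+2\theta^2-\tfrac{16}9\theta\big)pu\\
&\le\tfrac{29}9+\tfrac{13}9\theta+\theta^2\le\tfrac{29}{81}(3+\theta)^2 .
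\end{aligned}
$$

The last step uses $57\theta\ge52\theta^2$.

Since $|y|^2=2$, we have $2|y|\sqrt J\le\gamma(3+\theta)$. Moreover $|\langle\Phi|U|\Phi\rangle|\le16\|U\|_*$. Choose $\eta$ and $\|U\|_*/\sqrt\Omega$ small enough. Then (7), (9) and (10) show that the last bracket in (12) is at least $4\delta\sqrt\Omega$, for an absolute $\delta>0$. Finally $\langle z|s_z|z\rangle\ge1-2t$ gives $Q(z)\le4t(1-t)$, and (8) follows.

*Case $t>1/2$.* Take $y=z$ and $W=1$. In the Cartesian spin basis $\langle0|A\otimes B|0\rangle=\frac13\operatorname{Tr}AB^T$, and (11) becomes

$$
J=\operatorname{Tr}\Gamma^2+\tfrac29\operatorname{Tr}[(\Gamma-3\Gamma^2)\Gamma^T].
$$

Let $\mu$ be the largest eigenvalue of $\Gamma$, with unit eigenvector $\zeta$. If $\mu\le1/2$, then $\Gamma-3\Gamma^2\le1/12$ gives $J\le\frac12+\frac1{54}<\frac59$.

Suppose $\mu>1/2$. Up to a phase, $\zeta=\cos\beta\,\mathbf a+i\sin\beta\,\mathbf b$ with real orthonormal $\mathbf a,\mathbf b$ and $0\le\beta\le\pi/4$. The spinor $(\mathbf a+i\mathbf b)/\sqrt2$ is a rotation of $e_+$, so by the choice of axis

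$$
\tfrac12\mu(1+\sin2\beta)\le1-t<\tfrac12 .
$$

Therefore $\mu^2|\zeta^T\zeta|^2=\mu^2\cos^22\beta\ge2\mu-1$. Using $\mu|\bar\zeta\rangle\langle\bar\zeta|\le\Gamma^T\le\mu$, we obtain

$$
J\le\mu^2+(1-\mu)^2+\tfrac29\big[\mu(1-\mu)-(3\mu-1)(2\mu-1)\big]=\tfrac19(7-6\mu+4\mu^2)\le\tfrac59 .
$$

In both subcases $2\sqrt J<\gamma$. Equations (7), (9) and (10) give $e(z)-e_F\ge\delta\sqrt\Omega$, which implies (8). ∎

### C. From condensates to exact ground states

Mean-field theory by itself gives only $S/m\approx1$. The next result, which is deterministic, excludes even a single reversed spin.

**Proposition 5.** Let $X$ be a Hermitian spin-scalar two-boson operator with $\|X\|_*\le1$. Suppose that $e(z)-e_F\ge\delta Q(z)$ for all unit $z$, with $\delta>0$. If $m\ge C(\delta)\Omega$, then every ground state of $\hat X$ has $S=m$.

*Proof.* Put $\varepsilon=N/m$ and $X'=X-\delta Q$, so that $e'(z)=e(z)-\delta Q(z)\ge e_F$. Constants may depend on $\delta$. Let $E_\ell$ be the $\ell$-boson ground state energy of $\hat X$. Polarized trial states give $E_\ell\le\binom\ell2e_F$.

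We use the standard coherent-state form of the quantum de Finetti theorem [20]. Consider a normalized state $\Psi$ of $\ell$ bosons, possibly together with one extra particle. Put

$$
\chi(z)=\tbinom{\ell+N-1}{\ell}^{1/2}\langle z^{\otimes\ell}|\Psi\rangle,\qquad d\rho=|\chi(z)|^2dz,
$$

where $dz$ is the uniform probability measure on unit vectors. Then $\rho$ is a probability measure.

Let $Y$ act on the extra particle and one boson. Evaluating antinormally ordered products gives

$$
\int\langle\chi\otimes z|Y|\chi\otimes z\rangle dz=\frac{\ell\langle Y\rangle+\langle\operatorname{Tr}_2Y\rangle}{\ell+N},
$$

$$
\int e\,d\rho=\frac{\ell(\ell-1)\langle X\rangle+4\ell\langle\operatorname{Tr}_2X\rangle+2\operatorname{Tr}X}{(\ell+N)(\ell+N+1)} .
$$

Each partial trace is at most $N$ times the $\|\cdot\|_*$ norm. For $\ell=m$ or $m-1$ and small $\varepsilon$, it follows that

$$
\langle Y\rangle=\int\langle\chi\otimes z|Y|\chi\otimes z\rangle dz+O(\varepsilon\|Y\|_*),\qquad \langle X\rangle=\int e\,d\rho+O(\varepsilon). \tag{13}
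$$

Suppose now that $\Psi$ is an $m$-boson ground state with spin $S<m$ and $S_z=S$.

*Step 1: the spin is nearly maximal.* We have $\langle X\rangle\le e_F$, while (13) applied to $X'$ gives $\langle X'\rangle\ge e_F-C\varepsilon$. Hence

$$
(m-S)/m\le\langle Q\rangle\le C\varepsilon. \tag{14}
$$

*Step 2: the energy needed to add a boson.* Let $\Psi_\ell$ be a ground state of $\ell=m-1$ bosons. Use $b_x^\dagger\Psi_\ell$ as trial states and sum over all $N$ single-particle states $x$. This gives

$$
(\ell+N)(E_m-E_\ell)\le2E_\ell+2\ell\langle\operatorname{Tr}_2X\rangle_{\Psi_\ell},
$$

and therefore

$$
E_m-E_{m-1}\le(m-1)(e_F+C\varepsilon). \tag{15}
$$

*Step 3: single out a reversed spin.* Put $k=1-s_z\ge0$. Since $\langle k_1\rangle=(m-S)/m>0$, we may define

$$
\Psi'=k_1^{1/2}\Psi/\langle k_1\rangle^{1/2}.
$$

This state is symmetric in particles $2,\dots,m$, and we denote its expectations by $\langle\cdot\rangle'$. For a spin-scalar two-boson operator $Y$ set

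$$
Y^\sharp=2k_1^{1/2}YK^{-1}k_1^{1/2},\qquad K=k_1+k_2,
$$

with $K^{-1}=0$ on the kernel of $K$. Note that $\|Y^\sharp\|_*\le C\|Y\|_*$.

The operator $Y$ commutes with $K$, and symmetrizing $k_1\Psi$ in particles 1 and 2 gives $K\Psi/2$. Hence

$$
\langle k_1\rangle\langle Y^\sharp\rangle'=\tfrac12\langle KY_{12}\rangle=\operatorname{Re}\langle k_1Y_{12}\rangle .
$$

If $\hat Y\Psi=\Lambda\Psi$, evaluating $\langle k_1\hat Y\rangle$ therefore yields

$$
\Lambda=\langle\hat Y_{2\cdots m}\rangle'+(m-1)\langle Y^\sharp\rangle'. \tag{16}
$$

For $Y=X$, the first term is at least $E_{m-1}$. Thus (15) gives $\langle X^\sharp\rangle'\le e_F+C\varepsilon$.

Now take $Y=Q$. In $\Psi'$ particle 1 has $s_z\le0$, so the others have $S_z\ge S$ and hence spin at least $S$. Equation (16) then gives $(m-1)\langle Q^\sharp\rangle'\ge m$. Combining the two bounds,

$$
\langle X'^\sharp\rangle'\le e_F+C\varepsilon-\delta. \tag{17}
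$$

*Step 4: a contradicting lower bound.* Form $\chi$ and $\rho$ from $\Psi'$, with particle 1 as the extra particle.

By (13), $|\langle X^\sharp\rangle'|\le C$. So (16) gives $\langle X_{23}\rangle'\le e_F+C/m$. Also, (14) gives $\langle k_2\rangle'\le(m-S)/(m-1)\le C\varepsilon$. Applying (13) again,

$$
\int d(z)\,d\rho\le C\sqrt\varepsilon,\qquad d(z):=e'(z)-e_F+\langle z|k|z\rangle^{1/2}\ge0 .
$$

For each $z$ choose a unit vector $z_0=\phi\otimes e_+$ with $|z-z_0|\le Cd(z)$. Then $e'(z_0)\le e_F+Cd(z)$.

The unit vector $z_1=\chi(z)/|\chi(z)|$ has no $e_+$ component. Conservation of $S_z$ gives

$$
B:=\langle z_1\otimes z_0|X'^\sharp|z_1\otimes z_0\rangle=2\langle z_1\otimes z_0|X'|z_1\otimes z_0\rangle .
$$

It also gives, for $0<r\le1/2$,

$$
e_F\le e'\big(\sqrt{1-r}\,z_0+\sqrt r\,z_1\big)=(1-r)^2e'(z_0)+2r(1-r)B+O(r^{3/2}).
$$

Thus $B\ge e_F-C(\sqrt r+d(z)/r)$. Replacing $z_0$ by $z$ in $B$ costs at most $Cd(z)$. Integrate over $\rho$, use (13), and choose $r=\varepsilon^{1/3}$. The result is

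$$
\langle X'^\sharp\rangle'\ge e_F-C\varepsilon^{1/6}.
$$

This contradicts (17) when $\varepsilon$ is small in terms of $\delta$. ∎

*Proof of Theorem 2.* Work on the event of Lemma 3 and Proposition 4. It does not depend on $m$ or $U$. For a large enough absolute constant $C$, the operator

$$
\big(V+U-\tfrac12\delta\sqrt\Omega\,Q\big)/(C\sqrt\Omega)
$$

satisfies the hypotheses of Proposition 5. Therefore

$$
E(m,S)-\tfrac14\delta\sqrt\Omega\,[m(m+1)-S(S+1)]
$$

is smallest at $S=m$. This is (6). ∎

### D. Limits of the polarized regime

The $S=m$ spectrum of $\hat V$ involves only $V^2$. Apply (13) in this sector, and Lemma 3 with $\lambda_0=\lambda_1=0$ and a polarized $y$, for which $J=1$. For fixed $\eta>0$ and $m/\Omega$ large enough, with high probability,

$$
E(m,m)\ge-\tbinom m2(2+\eta)\lambda_2\sqrt{2\Omega}.
$$

Compare this with the condensate in $\phi\otimes e_0$, with $\phi$ real. It has $\langle\hat S^2\rangle=2m$, and its energy per pair is

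$$
\tfrac13\langle\phi\otimes\phi|\lambda_0V^0+2\lambda_2V^2|\phi\otimes\phi\rangle .
$$

Three consequences follow.

1. **The strengths must be restricted.** The minimum of this energy is $-\frac13(\kappa+o(1))\sqrt{2\Omega(\lambda_0^2+4\lambda_2^2)}$. Since $\kappa\sqrt{13}/3>2$, for $\lambda_0\ge3\lambda_2$ no ground state has $S=m$, with high probability.

2. **The scale $\sqrt\Omega$ is correct.** The term $\lambda_S\hat S^2$ favours this condensate over $S=m$ by $2\lambda_S$ per pair. So $\lambda_S\ge C\lambda\sqrt\Omega$ destroys full polarization with high probability.

3. **The exceptional probability is exponential in $\Omega$.** Let $\lambda_0>0$. The event $\lambda_0V^0_{11,11}\le-C\lambda_2\sqrt\Omega$ is independent of $V^2$ and has probability at least $e^{-C'\Omega}$. On it, for typical $V^2$, the condensate in orbital 1 lies below $E(m,m)$. At fixed $\Omega$ the probability of $S=m$ therefore stays away from one as $m\to\infty$.

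Some lower bound on $m$ is also needed. For $m=2$, $U=0$ and $\lambda_0=\lambda_2$, the $S=0$ and $S=2$ spectra are independent and identically distributed. Maximal spin then has probability at most $1/2$.

## VI. Conclusions and future outlook

The Gaussian form observed in [8] holds for individual members of BEGOE(1+2)-$S1$, for every spin and for all relative rates of growth of $m$ and $\Omega$. Equations (3) and (4) give the leading spectral variance without numerical input.

In dense systems with equal interaction strengths, the ground state is fully polarized apart from an event of probability $e^{-\Theta(\Omega)}$. The strength of the $\hat S^2$ term needed to undo this grows like $\sqrt\Omega$.

Several questions remain open here. The constants in Theorem 2 are not optimized, so it makes no quantitative prediction for the small systems of [8]. For $\lambda_1\le1.05\lambda_2$, full polarization holds up to $\lambda_0/\lambda_2=1.05$ and fails from $\lambda_0/\lambda_2=3$, but we have not located the transition. The ground state spin for $m\ll\Omega$ is undetermined. The GOE form of the local level fluctuations, also reported in [8], is not addressed by these methods.
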